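# A direct proof of uniform coercivity of the weighted Mabuchi energy on resolutions of Fano type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucksom, Jonsson and Trusiani proved that coercivity of the relative weighted Mabuchi energy on a compact Kähler klt space passes, with uniform constants, to nearby Kähler classes on any equivariant resolution of Fano type. We give a short proof of the full theorem by comparing the two energies through plurisubharmonic envelopes. The proof uses no geodesics, no convexity of the Mabuchi energy and no compactness in finite energy spaces. It also gives an explicit bound for the loss in the coercivity slope.

## 1. Introduction

Let $(X,\omega_X)$ be a compact Kähler space of dimension $n$ with log terminal singularities. Let $T$ be a compact torus in its linear automorphism group, preserving $\omega_X$, with Lie algebra $\mathfrak t$ and moment map $m_X$. Let $v,w\in C^\infty(\mathfrak t^\vee)$ be positive on $\Delta=m_X(X)$.

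Let $\pi\colon Y\to X$ be a $T$-equivariant resolution with $Y$ compact Kähler. Put $(\omega,m)=\pi^*(\omega_X,m_X)$ and fix a $T$-invariant volume form $\nu$ on $Y$. We assume that $\pi$ is of *Fano type*: there is a quasi-psh function $f$ on $Y$ such that
$$\hat\nu:=e^{-2f}\nu\ \text{ has finite mass},\qquad \operatorname{Ric}(\nu)+dd^cf\ge -C\omega\ \text{ for some } C. \tag{1}$$
Finally, let $\omega_j$ be $T$-invariant Kähler forms on $Y$, with moment maps $m_j$, such that
$$\omega_j\ge(1-\varepsilon_j)\omega,\qquad \|\omega_j-\omega\|_{C^0}+\|m_j-m\|_{C^0}\le\varepsilon_j,\qquad 0<\varepsilon_j\to0 .$$

Write $M$ and $M_j$ for the relative $(v,w)$-weighted Mabuchi energies of $(X,\omega_X)$ and $(Y,\omega_j)$. Write $D$ and $D_j$ for the Darvas distances to $0$ modulo constants and $T_{\mathbb C}$. The definitions are recalled in §2.

**Theorem.** *Suppose that $M\ge\sigma D-A$ on $\mathcal E^1(X,\omega_X)^T$ for some $\sigma,A\in\mathbb R$. Then there is a constant $C$ such that, for all large $j$,*
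$$M_j\ \ge\ \bigl(\sigma-C\varepsilon_j^{1/(n^2+n)}\bigr)D_j-C\qquad\text{on }\ \mathcal E^1(Y,\omega_j)^T .$$

The case $\sigma>0$ gives Theorem A of [BJT]. The general case gives its sharp form [BJT, Theorem 4.11], in which every slope $\sigma'<\sigma$ is attained for large $j$.

### Previous results

Extremal and weighted extremal metrics on blowups were first constructed by gluing [AP, APS, SSz, Ha]. Uniform coercivity in the above generality is due to Boucksom–Jonsson–Trusiani [BJT], following a strategy of Trusiani and Pan–Tô–Trusiani [PTT]. Székelyhidi [Sz] independently obtained cscK metrics on certain resolutions of Kähler–Einstein spaces. Inside the Kähler cone, without weights or automorphisms, continuity of the coercivity threshold is proved in [BJ]. Later papers apply the theorem [PT] or adapt its proof [SW]. To my knowledge, the proof in [BJT] is the only one so far.

That proof argues by contradiction, and it needs:

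- convexity of the weighted Mabuchi energy along finite energy geodesics [BB, AJL];
- a theory of strong convergence in varying classes, including continuity of the Darvas metrics and a strong compactness theorem;
- Hölder estimates for the energies on $\mathcal E^1$, uniform in the class;
- semicontinuous extensions to $\mathcal E^1$ of energies twisted by singular currents.

### What is new

The proof below needs none of these, and it works only with continuous potentials. It also gives an explicit rate, an additive constant independent of $\sigma'$, and requires only $C^0$ convergence of the data.

After rescaling, $\omega\le\omega_j$. Replacing a potential by its $\omega$-psh envelope then decreases its Monge–Ampère measure, and changes the energy terms by $o(1)$ times its sup norm (§6). The sup norm is not controlled by $M_j$. We therefore first use an envelope to truncate the potential at a height proportional to its entropy, almost without increasing $M_j$ (§5). Both errors are small multiples of the entropy, and can be absorbed (§7).

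Lemma 1 is a quantitative form of an envelope argument of Darvas–Di Nezza–Lu [DDL2]. Envelopes were combined with entropy bounds by Di Nezza–Guedj–Lu [DGL]. The truncation is an analogue of dilating a symplectic potential in toric geometry [Do]. The idea of exploiting (1) through monotonicity and the openness theorem comes from [BJT], as do versions of Lemma 3(ii),(iii) and of (12); all are proved here.

## 2. Definitions and standard facts

All potentials are $T$-invariant, objects on $X$ are pulled back to $Y$, and $\|\cdot\|$ is the sup norm. Let $\mathcal H$ and $\mathcal H_j$ be the spaces of invariant smooth Kähler potentials of $(X,\omega_X)$ and $(Y,\omega_j)$. Let $\mathcal C$ and $\mathcal C_j$ be their closures for $\|\cdot\|$. We give the definitions for $\omega$; a subscript $j$ denotes the same object for $\omega_j$.

### 2.1. The functionals

We follow the conventions of [BJT], with $d^c=i(\bar\partial-\partial)$. An *equivariant form* $\Theta=(\theta,m_\Theta)$ is a closed invariant $(1,1)$-form with a moment map, so that $-dm_\Theta^\xi=i_\xi\theta$ for $\xi\in\mathfrak t$. Examples are $\Omega=(\omega,m)$ and
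$$dd^c_Ta=(dd^ca,\ \xi\mapsto -J\xi\cdot a),\qquad \operatorname{Ric}^T\nu=\Bigl(-\tfrac12dd^c\log\nu,\ \xi\mapsto\frac{\mathcal L_{J\xi}\nu}{2\nu}\Bigr).$$
Write $\Omega+dd^c_T\varphi=(\omega_\varphi,m_\varphi)$. For $g\in C^\infty(\mathfrak t^\vee)$ set
$$\mathrm{MA}_g(\varphi)=g(m_\varphi)\,\omega_\varphi^n,\qquad \mathrm{MA}_g^\Theta(\varphi)=n\,g(m_\varphi)\,\theta\wedge\omega_\varphi^{n-1}+\langle g'(m_\varphi),m_\Theta\rangle\,\omega_\varphi^n .$$
These are the derivatives of functionals $E_g$ and $E_g^\Theta$ vanishing at $0$ [La]. Put $\mathrm{MA}=\mathrm{MA}_1$, $E=E_1$ and $V=\int\omega^n$.

The derivative of $\mathrm{MA}_g$ in the direction $a$ is
$$\mathrm{MA}_g^{dd^c_Ta}(\varphi)=n\,d\bigl(g(m_\varphi)\,d^ca\wedge\omega_\varphi^{n-1}\bigr),$$
where the equality follows by contracting $d^ca\wedge\omega_\varphi^n=0$ with $\xi\in\mathfrak t$. By Stokes' formula, for every invariant $q\in L^1(Y)$,
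$$\text{the derivative of }\ \varphi\mapsto\textstyle\int q\,\mathrm{MA}_g(\varphi)\ \text{ is the distribution }\ \mathrm{MA}_g^{dd^c_Tq}(\varphi). \tag{2}$$

Let $Pa$ be the largest $\omega$-psh function below $a$. The Darvas metric is
$$d_X(a,b)=E(a)+E(b)-2E(P\min(a,b)),$$
and $d_j$ is defined in the same way. The group $T_{\mathbb C}$ acts on potentials, preserving $E$ and $d_X$. Since $\mathcal L_{J\xi}\Omega=-dd^c_Tm^\xi$, the orbit of $0$ consists of the functions
$$\tau_\xi=-\int_0^1\exp(sJ\xi)^*\mathring m^\xi\,ds\quad(\xi\in\mathfrak t),\qquad \mathring m=m-V^{-1}\!\int m\,\omega^n . \tag{3}$$
They satisfy $\Omega+dd^c_T\tau_\xi=\exp(J\xi)^*\Omega$ and $E(\tau_\xi)=0$. We set
$$\bar\varphi=\varphi-E(\varphi)/V,\qquad D(\varphi)=\inf_{\xi\in\mathfrak t}d_X(\bar\varphi,\tau_\xi).$$

Let $\nu_X$ be the measure defined by a smooth invariant metric on $K_X$. Let $\operatorname{Ent}(\mu|\nu)=\int\log(d\mu/d\nu)\,d\mu$, or $+\infty$ if $\mu$ is not absolutely continuous. Then
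$$M(\psi)=\tfrac12\operatorname{Ent}(\mathrm{MA}_v(\psi)|\nu_X)-E_v^{\operatorname{Ric}^T\nu_X}(\psi)+E_{vw\ell}(\psi),$$
where $\ell$ is the unique affine function making $M$ invariant under constants and $T_{\mathbb C}$. The same formula with $(\omega_j,m_j)$ and $\nu$ defines $M_j$ and $\ell_j$.

On finite energy potentials, the measures and energies in this formula are defined by continuous extension. Apart from fact (F) below, we only use that on $\mathcal C$ and $\mathcal C_j$ they are the limits of their values along uniform approximations.

### 2.2. Quoted results

**(A) Regularization.** An invariant $\omega$-psh function is a decreasing limit of elements of $\mathcal H$, and likewise for any invariant Kähler form on $Y$. See [BK] for $Y$, and [CC, Theorem 5.5] with [Ri] for $X$; then average over $T$. This is already needed to define $M$ on $\mathcal E^1$.

**(B) Bedford–Taylor theory** [BT, GZ]. On bounded $\omega$-psh functions, $\mathrm{MA}$ is weakly continuous under uniform convergence, $E$ is nondecreasing, and $E(a)-E(b)\le\int(a-b)\mathrm{MA}(b)$. Moreover:

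- (B1) if $a$ is continuous, then $\mathrm{MA}(Pa)$ is carried by $\{Pa=a\}$;
- (B2) if $a\le b$ are bounded and $\omega$-psh, then $\mathbf 1_{\{a=b\}}\mathrm{MA}(a)\le\mathrm{MA}(b)$.

The same holds for $\omega_j$.

**(C) Integrability.** For a Kähler form $\beta$ on $Y$, there are $\alpha,C>0$ with $\int e^{\alpha(\sup q-q)}\nu\le C$ for all $\beta$-psh $q$ [Ti]. If $f$ is quasi-psh and $e^{-2f}\in L^1$, then $e^{-2(1+\eta)f}\in L^1$ for some $\eta>0$ [GuZh].

**(D) Moment polytopes.** For an invariant Kähler form on $Y$, the image of the moment map does not change when one adds $dd^c_T$ of a Kähler potential [La, Lemma 1].

**(E) The Darvas metric.** The function $d_j$ is a metric, and $\int|a|\,\omega_j^n\le C_n\,d_j(a,0)$ with $C_n$ depending only on $n$ [Da], [DDL1, Theorem 3.7].

**(F) Extension.** On the manifold $Y$, the functional $M_j$ on $\mathcal E^1(Y,\omega_j)^T$ is the largest $d_j$-lower semicontinuous extension of $M_j|_{\mathcal H_j}$. This is part of [AJL, Theorem 6.1], the theorem that [BJT] quotes for convexity.

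### 2.3. Normalizations and first consequences

We may assume that $v,w$ have compact support and that $f\le0$. Averaging over $T$ preserves (1) by Jensen's inequality, so we take $f$ invariant.

Put $\kappa=1-\varepsilon_j$. Replace $(\omega_j,m_j)$ by $\kappa^{-1}(\omega_j,m_j)$, and use on $Y$ the weights $v_j=v(\kappa\,\cdot)$ and $w_j=w(\kappa\,\cdot)$. By the definitions, the old functionals at $\kappa\varphi$ equal $\kappa^nM_j(\varphi)+O(\varepsilon_j)$ and $\kappa^{n+1}D_j(\varphi)$, with an error independent of $\varphi$. So it suffices to treat the new data, which satisfy
$$\omega_j\ge\omega,\qquad \|\omega_j-\omega\|_{C^0}+\|m_j-m\|+\|v_j-v\|_{C^1}+\|w_j-w\|\le C\varepsilon_j . \tag{4}$$
In particular $\mathcal H\subset\mathcal H_j$. From now on $j$ is large, and $C$ denotes positive constants depending only on the fixed data. We abbreviate
$$\mu(\psi)=\mathrm{MA}_v(\psi),\qquad \mu_j(\varphi)=\mathrm{MA}_{j,v_j}(\varphi).$$

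By (D), $m_{j,\varphi}(Y)=m_j(Y)$ for $\varphi\in\mathcal H_j$, and this set lies within $C\varepsilon_j$ of $\Delta$. Hence
$$C^{-1}\mathrm{MA}_j\le\mu_j\le C\,\mathrm{MA}_j\quad\text{on }\mathcal C_j .$$
Letting $j\to\infty$ gives $m_\psi(Y)\subset\Delta$ for $\psi\in\mathcal H$, so $\mu\ge0$ on $\mathcal C$.

Fix a multiple $\beta$ of $\omega_1$ with $\beta\ge2\omega_j$ for all $j$, and write $\beta_q=\beta+dd^cq$. By (D) and (A),
$$|J\xi\cdot q|\le C|\xi|\quad\text{for every invariant $\beta$-psh }q. \tag{5}$$

If $a$ is continuous and invariant, then $Pa\in\mathcal C$. Indeed, take $a_k\in\mathcal H$ decreasing to $Pa$. Dini's lemma gives $a_k\le a+o(1)$ uniformly, hence $a_k\le Pa+o(1)$. Likewise $P_ja\in\mathcal C_j$.

Let $\operatorname{Ent}^+$ be the entropy with $\log^+$ in place of $\log$. Then $0\le\operatorname{Ent}^+(\cdot|\nu')-\operatorname{Ent}(\cdot|\nu')\le\nu'(Y)$. For $\varphi\in\mathcal C_j$ put
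$$h(\varphi)=1+\operatorname{Ent}^+(\mu_j(\varphi)|\nu).$$
Young's inequality $xy\le x\log^+x+e^y$ gives
$$\int F\,\mu_j(\varphi)\le h(\varphi)+\int e^F\nu\qquad(F\ge0). \tag{6}$$
Consequently, for $q\in\mathcal C_j$,
$$\int(\sup q-q)\,\mathrm{MA}_j(\varphi)\le Ch(\varphi),\qquad \sup q\le C\,(d_j(q,0)+1). \tag{7}$$
The first inequality follows from (6) and (C). The second follows from the first with $\varphi=0$, and (E).

Finally, $x\log^+x$ is nondecreasing and $\hat\nu\ge\nu$. So for $\nu'\in\{\nu,\hat\nu\}$ and $0\le s\le C$,
$$0\le\mu'\le(1+s)\mu_j(\varphi)\ \Longrightarrow\ \operatorname{Ent}(\mu'|\nu')\le\operatorname{Ent}(\mu_j(\varphi)|\nu')+s\,h(\varphi)+C. \tag{8}$$

## 3. Two lemmas on envelopes

**Lemma 1.** *Let $b,c\in\mathcal C_j$ and $0<s<1$.*

*(i) The envelope $u_0=P_j\bigl((c-(1-s)b)/s\bigr)$ satisfies $s^n\mathrm{MA}_j(u_0)\le\mathrm{MA}_j(c)$.*

*(ii) Suppose that $c\le b$ and that $\mathrm{MA}_j(c)$ gives mass at most $s^nV_j/2$ to $\{c<b\}$. Then there is $u\in\mathcal H_j$ with*
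$$su+(1-s)b\le c,\qquad \sup u\ge-1-\frac2{V_j}\int|c|\,\mathrm{MA}_j(c).$$

*Proof.* (i) The $\omega_j$-psh function $c'=su_0+(1-s)b$ satisfies $c'\le c$. By (B1), $\mathrm{MA}_j(u_0)$ is carried by $S=\{c'=c\}$. By (B2),
$$s^n\mathrm{MA}_j(u_0)\le\mathbf 1_S\,\mathrm{MA}_j(c')\le\mathrm{MA}_j(c).$$

(ii) Since $c\le b$, we have $u_0\le c$. By (i), $\mathrm{MA}_j(u_0)$ gives mass at least $V_j/2$ to $S\cap\{c=b\}$, which is contained in $\{u_0=c\}$. By (B2), $\mathrm{MA}_j(c)$ also gives mass at least $V_j/2$ to $\{u_0=c\}$. On this set $|c|\ge-\sup u_0$, so
$$-\sup u_0\le\frac2{V_j}\int|c|\,\mathrm{MA}_j(c).$$
Take any $u\in\mathcal H_j$ with $u_0-1\le u\le u_0$. ∎

**Lemma 2.** *If $\Phi\in C^\infty(Y)^T$, then*
$$\mu(P\Phi)=v(m_\Phi)\,\mathrm{MA}(P\Phi),\qquad \mu_j(P_j\Phi)=v_j(m_{j,\Phi})\,\mathrm{MA}_j(P_j\Phi).$$

*Proof.* The two cases have the same proof. Choose $\psi_k\in\mathcal H$ converging uniformly to $P\Phi$, with $a_k:=\Phi-\psi_k\ge0$. For a unit vector $\xi\in\mathfrak t$, invariance of $a_k$ gives
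$$(J\xi)^2a_k=dd^ca_k(\xi,J\xi)\le\omega_\Phi(\xi,J\xi)\le K,$$
with $K>0$ independent of $k$ and $\xi$.

By Taylor's formula, a nonnegative function $F$ on $\mathbb R$ with $F''\le K$ satisfies $(F')^2\le2KF$. Along the flow of $J\xi$, this gives $|m_\Phi-m_{\psi_k}|^2\le2Ka_k$. Hence, with $K'$ independent of $k$,
$$\int|v(m_{\psi_k})-v(m_\Phi)|\,\mathrm{MA}(\psi_k)\le K'\int\sqrt{a_k}\,\mathrm{MA}(\psi_k).$$
The last integral tends to $\int\sqrt{\Phi-P\Phi}\;\mathrm{MA}(P\Phi)$, which is zero by (B1). So $\mu(\psi_k)\to v(m_\Phi)\mathrm{MA}(P\Phi)$. ∎

## 4. Writing $M$ on $Y$

Put $R=\operatorname{Ric}^T\nu$ and
$$N_j=-E^R_{j,v_j}+E_{j,v_jw_j\ell_j},\qquad N=-E^R_v+E_{vw\ell}.$$
Thus $M_j=\frac12\operatorname{Ent}(\mu_j|\nu)+N_j$. The derivative of $N$ has bounded total variation on $\mathcal H$, so $N$ extends continuously to $\mathcal C$.

**Lemma 3.**

*(i) If $q$ is invariant and quasi-psh on $Y$, then $\psi\mapsto\int q\,\mu(\psi)$ is finite and continuous on $\mathcal C$. The same holds for $\mu_j$ on $\mathcal C_j$.*

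*(ii) On $\mathcal C$ we have $M=\frac12\operatorname{Ent}(\mu|\nu)+N+\mathrm{const}$.*

*(iii) $\ell_j=\ell+O(\varepsilon_j)$.*

*Proof.* (i) After scaling, $q$ is $\beta$-psh. Suppose first that $q$ is smooth. Since $dd^cq=\beta_q-\beta$ and (5) holds, $\mathrm{MA}_v^{dd^c_Tq}(\psi)$ has total variation at most $C$, independently of $q$ and of $\psi\in\mathcal H$. By (2),
$$\Bigl|\int q\,\mu(a)-\int q\,\mu(b)\Bigr|\le C\|a-b\|$$
on $\mathcal H$, hence on $\mathcal C$. The general case follows from (A) and monotone convergence, with $b=0$ giving finiteness. The proof for $\mu_j$ is the same.

(ii) Write $K_Y=\pi^*K_X+Z$ with $Z$ exceptional, and $\nu_X=e^{2r}\nu$. The function $r$ has logarithmic singularities along $Z$, and is a difference of invariant quasi-psh functions. By the Poincaré–Lelong formula,
$$dd^c_Tr=R-\operatorname{Ric}^T\nu_X+(2\pi[Z],0).$$
The moment component has no singular term, because $\exp(sJ\xi)^*r-r$ is smooth on $\mathbb R\times Y$. For $\psi\in\mathcal H$ we have $[Z]\wedge\omega_\psi^{n-1}=0$, since $\dim\pi(Z)\le n-2$. So for every weight $g$,
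$$\mathrm{MA}_g^R(\psi)=\mathrm{MA}_g^{\operatorname{Ric}^T\nu_X}(\psi)+\mathrm{MA}_g^{dd^c_Tr}(\psi). \tag{9}$$
By (2),
$$E_v^R(\psi)=E_v^{\operatorname{Ric}^T\nu_X}(\psi)+\int r\,\mu(\psi)+\mathrm{const}$$
on $\mathcal H$, and by (i) also on $\mathcal C$. It remains to note that $\frac12\operatorname{Ent}(\mu|\nu)=\frac12\operatorname{Ent}(\mu|\nu_X)+\int r\,\mu$.

(iii) Let $l$ be an affine function on $\mathfrak t^\vee$ with linear part $\xi$, and put $\gamma_s=\exp(sJ\xi)$. By (3) and invariance, $M$ is constant along the path $-\int_0^s\gamma_{s'}^*l(m)\,ds'$. Along this path the entropy term equals $\frac12\operatorname{Ent}(\mu(0)|\gamma_{-s}^*\nu_X)$. Differentiating at $s=0$ gives
$$\int\mathrm{MA}_{vw\ell l}(0)=\int\frac{\mathcal L_{J\xi}\nu_X}{2\nu_X}\,\mu(0)+\int l(m)\,\mathrm{MA}_v^{\operatorname{Ric}^T\nu_X}(0)=\int\mathrm{MA}_{vl}^{\operatorname{Ric}^T\nu_X}(0).$$
The last term of (9) is exact, so it has total mass zero. Therefore
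$$\int(vw\ell l)(m)\,\omega^n=\int\mathrm{MA}^R_{vl}(0)\qquad\text{for all affine }l.$$
This is a linear system for $\ell$. Its matrix is positive definite, since $m^\xi$ is nonconstant for $\xi\neq0$. By the same differentiation, $\ell_j$ solves the same system with $(\omega_j,m_j,v_j,w_j)$ in place of $(\omega,m,v,w)$. By (4), the coefficients of the two systems differ by $O(\varepsilon_j)$. ∎

## 5. Truncation

This is the only section that uses the Fano type hypothesis. For a constant $B>0$, define on $\mathcal C_j$
$$L(\varphi)=(n+2)E_j(\varphi)-\int\varphi\,\mathrm{MA}_j(\varphi),\qquad G(\varphi)=\int f\,\mu_j(\varphi)-N_j(\varphi)+BL(\varphi).$$
Since $\hat\nu=e^{-2f}\nu$, we have
$$M_j=\tfrac12\operatorname{Ent}(\mu_j|\hat\nu)-G+BL. \tag{10}$$
On $\mathcal H_j$, (2) gives $L'(\varphi)=\omega_{j,\varphi}^n+n\,\omega_j\wedge\omega_{j,\varphi}^{n-1}$ and
$$G'(\varphi)=n\bigl[v_j(m_{j,\varphi})(\operatorname{Ric}\nu+dd^cf)+B\omega_j\bigr]\wedge\omega_{j,\varphi}^{n-1}+\bigl(B+O(1)\bigr)\,\omega_{j,\varphi}^n . \tag{11}$$
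The term $O(1)$ is uniformly bounded, by (5) applied to a multiple of $f$ and by Lemma 3(iii). By (1) and $\omega\le\omega_j$, we can fix $B$ independent of $j$ so that $G'\ge0$. Thus **$G$ is nondecreasing** on $\mathcal H_j$, and by Lemma 3(i) on $\mathcal C_j$.

Let $\varphi\in\mathcal H_j$ with $\sup\varphi=0$. The three terms of (10) satisfy:

- $\operatorname{Ent}(\mu_j(\varphi)|\hat\nu)\ge\frac\eta{1+\eta}h(\varphi)-C$, by (6) with $F=-2(1+\eta)f$ and (C);
- $G(\varphi)\le G(0)\le0$;
- $L(\varphi)\ge(n+2)E_j(\varphi)=-(n+2)V_j\sup\bar\varphi$.

With (7), this gives
$$M_j(\varphi)\ge C^{-1}h(\varphi)-C\bigl(d_j(\bar\varphi,0)+1\bigr). \tag{12}$$

**Proposition 4.** *Let $\varphi\in\mathcal H_j$ with $\sup\varphi=0$, put $h=h(\varphi)$, and let $0<\lambda\le\frac12$. There is $\Phi\in C^\infty(Y)^T$ such that $\chi=P_j\Phi$ satisfies*
$$\|\chi\|\le C\lambda^{-n}h,\qquad h(\chi)\le Ch,$$
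$$|D_j(\chi)-D_j(\varphi)|\le C\lambda h,\qquad M_j(\chi)\le M_j(\varphi)+C\lambda h+C.$$

*Proof.* By (7), $\int|\varphi|\,\mathrm{MA}_j(\varphi)\le Ch$. So for a suitable $t=C\lambda^{-n}h$, the set $\{\varphi<-t\}$ has $\mathrm{MA}_j(\varphi)$-mass at most $\lambda^nV_j/2$. Apply Lemma 1(ii) with $c=\varphi$, $b=\max(\varphi,-t)$ and $s=\lambda$. It gives $u\in\mathcal H_j$ with $\sup u\ge-Ch$ and
$$\Phi:=\frac{\varphi-\lambda u}{1-\lambda}\ \ge\ \max(\varphi,-t).$$
Hence $\chi=P_j\Phi\ge\max(\varphi,-t)$.

*Size and distance.* We have $0\le\chi-\varphi\le\frac\lambda{1-\lambda}(\varphi-u)\le-2\lambda u$. By (B) and (7),
$$d_j(\chi,\varphi)=E_j(\chi)-E_j(\varphi)\le\int(\chi-\varphi)\,\mathrm{MA}_j(\varphi)\le2\lambda\int(-u)\,\mathrm{MA}_j(\varphi)\le C\lambda h. \tag{13}$$
The estimate for $D_j$ follows, since $D_j$ is $2$-Lipschitz for $d_j$. By (7) and (13),
$$V_j\sup\chi\le\int\chi\,\mathrm{MA}_j(\varphi)+Ch\le Ch .$$
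Together with $\chi\ge-t$, this bounds $\|\chi\|$.

*Measures.* Lemma 1(i), with $c=\varphi$, $b=u$ and $s=1-\lambda$, gives
$$\mathrm{MA}_j(\chi)\le(1-\lambda)^{-n}\mathrm{MA}_j(\varphi). \tag{14}$$
Also $m_{j,\Phi}-m_{j,\varphi}=\frac\lambda{1-\lambda}(m_{j,\varphi}-m_{j,u})=O(\lambda)$, by (D). So Lemma 2 gives
$$\mu_j(\chi)\le(1+C\lambda)\,\mu_j(\varphi).$$
By (8), $h(\chi)\le Ch$.

*Mabuchi energy.* We pass from $\varphi$ to $\chi$ in each term of (10). The entropy increases by at most $C\lambda h+C$, by (8). The term $-G$ does not increase, because $\chi\ge\varphi$. Finally, since $-\chi\le-\varphi$ and $-\varphi\ge0$, (14) gives
$$\int(-\chi)\,\mathrm{MA}_j(\chi)\le(1+C\lambda)\int(-\varphi)\,\mathrm{MA}_j(\varphi)\le\int(-\varphi)\,\mathrm{MA}_j(\varphi)+C\lambda h .$$
With (13), this yields $L(\chi)\le L(\varphi)+C\lambda h$. ∎

## 6. Projection to $X$

By (4), we can choose $\delta=C\varepsilon_j^{1/n}$ such that $\varepsilon_j\le\delta$ and $V_j-V\le\delta^nV_j/2$.

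**Lemma 5.** *If $a$ is continuous and invariant on $Y$, then $\mathrm{MA}(Pa)\le\mathrm{MA}_j(P_ja)$ and*
$$|E_j(P_ja)-E(Pa)|+|N_j(P_ja)-N(Pa)|\le C\delta\,(1+\|a\|).$$

*Proof.* Put $c=Pa$, $b=P_ja$ and $t=1+\|a\|$. Then $-\|a\|\le c\le b\le a$. By (B1), $\mathrm{MA}(c)$ is carried by $\{c=b\}$. Using $\omega\le\omega_j$ and (B2), we get
$$\mathrm{MA}(c)\le\mathbf 1_{\{c=b\}}\mathrm{MA}_j(c)\le\mathrm{MA}_j(b).$$
This proves the first claim. It also shows that $\mathrm{MA}_j(c)$ gives mass at most $V_j-V$ to $\{c<b\}$. So Lemma 1(ii) applies with $s=\delta$. It gives $u\in\mathcal H_j$ with $\sup u\ge-2t$ and
$$0\le b-c\le\delta(b-u)\le\delta(3t+\rho),\qquad \rho:=\sup u-u. \tag{15}$$
We have $dd^c\rho\le\beta$, and $\int\rho\,\beta^n\le C$ by (C). So for $p\in\mathcal H_j$, integration by parts gives
$$\int\rho\,\beta_p^n=\int\rho\,\beta^n+\sum_{k=0}^{n-1}\int(p-\inf p)\,dd^c\rho\wedge\beta_p^k\wedge\beta^{n-1-k}\le C(1+\|p\|). \tag{16}$$

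Let $(F_j,F)$ be $(E_j,E)$ or $(N_j,N)$. Since $\beta_p\ge\frac12\beta+\omega_{j,p}$, the formulas for the derivatives, with (4) and Lemma 3(iii), give the pointwise bounds
$$|F_j'(p)|\le C\beta_p^n\quad(p\in\mathcal H_j),\qquad |F_j'(p)-F'(p)|\le C\varepsilon_j\,\beta_p^n\quad(p\in\mathcal H).$$
Approximate $b$ and $c$ uniformly by $b_k\in\mathcal H_j$ and $c_k\in\mathcal H$. Integrate the first bound along the segment from $c_k$ to $b_k$, using (15) and (16). Integrate the second along the segment from $0$ to $c_k$. In the limit,
$$|F_j(b)-F_j(c)|\le C\delta t,\qquad |F_j(c)-F(c)|\le C\varepsilon_jt. \qquad ∎$$

**Proposition 6.** *Let $\Phi\in C^\infty(Y)^T$, $\chi=P_j\Phi$, $\psi=P\Phi$ and $t=1+\|\chi\|$. Then*
$$M(\psi)\le M_j(\chi)+C\delta\,(t+h(\chi))+C,\qquad |D(\psi)-D_j(\chi)|\le C\delta t .$$

*Proof.* Since $\omega\le\omega_j$, we have $\psi=P\chi$. Lemma 5 with $a=\chi$ gives
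$$\mathrm{MA}(\psi)\le\mathrm{MA}_j(\chi),\qquad |E_j(\chi)-E(\psi)|+|N_j(\chi)-N(\psi)|\le C\delta t. \tag{17}$$
By (4), $v(m_\Phi)\le v_j(m_{j,\Phi})+C\varepsilon_j$. Lemma 2 and $\mathrm{MA}_j\le C\mu_j$ then give
$$\mu(\psi)\le(1+C\varepsilon_j)\,\mu_j(\chi).$$
The first assertion follows from (8), (17) and Lemma 3(ii).

For the second, fix $\xi\in\mathfrak t$ and put
$$a=\min\bigl(\chi-E_j(\chi)/V_j,\ \tau_{j,\xi}\bigr),\qquad a'=\min\bigl(\chi-E(\psi)/V,\ \tau_\xi\bigr).$$
Since $\psi=P\chi$, we have $Pa'=P\min(\bar\psi,\tau_\xi)$. Hence
$$x_\xi:=d_j(\bar\chi,\tau_{j,\xi})=-2E_j(P_ja),\qquad y_\xi:=d_X(\bar\psi,\tau_\xi)=-2E(Pa').$$
In particular $x_0\le Ct$. By (3), (4) and (17),
$$\|a\|\le C(t+|\xi|),\qquad \|a-a'\|\le C\delta\,(t+|\xi|).$$
The functional $E\circ P$ is $V$-Lipschitz for the sup norm. So Lemma 5 gives
$$|x_\xi-y_\xi|\le C\delta\,(t+|\xi|). \tag{18}$$

It remains to bound $|\xi|$. For $\xi\ne0$, the function $\mathring m^\xi$ is nonconstant with mean zero. By homogeneity and (4), it follows that $\min\mathring m_j^\xi\le-|\xi|/C$. The vector field $\xi$ vanishes at a minimum point of $\mathring m_j^\xi$, because $\omega_j$ is Kähler. At that point, (3) gives $\tau_{j,\xi}\ge|\xi|/C$. By (7) and the triangle inequality,
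$$|\xi|\le C\bigl(d_j(\tau_{j,\xi},0)+1\bigr)\le C(x_\xi+x_0+1)\le C(x_\xi+t).$$
Thus (18) becomes
$$(1-C\delta)\,x_\xi-C\delta t\le y_\xi\le(1+C\delta)\,x_\xi+C\delta t .$$
Take the infimum over $\xi$, and use $D_j(\chi)\le x_0\le Ct$. ∎

## 7. Proof of the Theorem

Put $\lambda=\delta^{1/(n+1)}$. Then $\delta\lambda^{-n}=\lambda\le C\varepsilon_j^{1/(n^2+n)}$.

By (F) and the continuity of $D_j$, it suffices to prove the inequality for $\varphi\in\mathcal H_j$. Both $M_j$ and $D_j$ are invariant under constants and $T_{\mathbb C}$. So we may assume
$$\sup\varphi=0,\qquad d_j(\bar\varphi,0)\le D_j(\varphi)+1 .$$

If $M_j(\varphi)\ge\sigma D_j(\varphi)$, there is nothing to prove. Otherwise (12) gives
$$h:=h(\varphi)\le C\,(D_j(\varphi)+1).$$
Propositions 4 and 6 together produce $\psi\in\mathcal C$ with
$$M(\psi)\le M_j(\varphi)+C\lambda h+C,\qquad |D(\psi)-D_j(\varphi)|\le C\lambda h .$$
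Applying the hypothesis to $\psi$, we obtain
$$M_j(\varphi)\ge\sigma D(\psi)-A-C\lambda h-C\ \ge\ (\sigma-C\lambda)\,D_j(\varphi)-C. \qquad ∎$$

**Remark.** Coercivity is also commonly defined using the infimum of $J(\varphi)=\int\bar\varphi\,\omega^n$ over the $T_{\mathbb C}$-orbit of $\varphi$. The Theorem implies that version too, with uniform constants. On $X$ we have $d_X(\bar\varphi,0)\le2V\sup\bar\varphi\le2J(\varphi)+C$. On $Y$ we have $J_j(\varphi)\le C_n\,d_j(\bar\varphi,0)$, by (E).
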